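# Tight round and register bounds for agreement in anonymous shared memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ asynchronous processes that have no identifiers, do not fail, and communicate through read/write registers. For binary consensus in this model, Attiya, Gorbach and Moran (DISC 1998) proved that $\Omega(\log n)$ registers and $\Omega(\log n)$ rounds are necessary, and that $O(n)$ of each suffice. We close both gaps: consensus needs $\Theta(\log n)$ registers and $\Theta(n)$ rounds, and a single protocol attains both bounds. We then determine the complexity of every finite colorless task. If a task is wait-free solvable by $k$ but not by $k+1$ processes with identifiers, as is $k$-set agreement, then it needs $\Theta(n^{1/k})$ rounds and $\Theta(\log n)$ registers. Every other such task needs only a constant number of each.

**Keywords:** Distributed algorithms, Anonymous processes, Consensus, Set agreement

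## 1 Introduction

Most shared-memory algorithms rely on process identifiers, which give each process a private place to write and let it wait for specific peers. Anonymous processes have neither ability. Two of them with the same input may run in lockstep and be mistaken for a single process. Later, one of the two may fall behind and overwrite a register with an outdated value. Agreement is therefore difficult even when no process fails.

Attiya, Gorbach and Moran [4] studied this failure-free model and characterised the functions and agreement tasks that can be solved in it. For binary consensus among $n$ processes, they gave a protocol with $O(n)$ registers and $O(n)$ asynchronous rounds, and proved a lower bound of $\Omega(\log n)$ on each measure. To our knowledge, neither exponential gap has been narrowed since.

Neighbouring models are better understood. If a process must decide whenever it runs alone, then anonymous consensus needs $\Theta(n)$ registers. The upper bound is due to Guerraoui and Ruppert [12], and the lower bound to Gelashvili [11], improving on Fich, Herlihy and Shavit [9]. These lower bounds do not apply when processes may wait for each other. With identifiers and without failures, Styer and Peterson [16] elect a leader using $O(\log n)$ registers, but anonymous processes cannot elect a leader at all. Finally, the colorless tasks that anonymous processes can solve despite crashes are characterised in [18, 8].

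**Contributions.** We show that the two gaps close at opposite ends. Consensus can be solved with $3\lfloor\log_2 n\rfloor+5$ registers, holding $O(\log n)$ bits altogether, in $O(n)$ rounds. On the other hand, every protocol needs more than $(n-8)/24$ rounds, however much memory it uses.

These bounds are the first case of a classification. Call *rank* of a task the largest number of processes with identifiers that can solve it wait-free. For every finite colorless task, the rank determines both complexities:

| Rank | Example | Rounds | Registers |
|---|---|---|---|
| $1$ | consensus | $\Theta(n)$ | $\Theta(\log n)$ |
| $k<\infty$ | $k$-set agreement | $\Theta(n^{1/k})$ | $\Theta(\log n)$ |
| $\infty$ | approximate agreement | $O(1)$ | $O(1)$ |

Our protocols do not depend on $n$, and their processes halt on deciding. The lower bounds hold even if $n$ is known, registers are unbounded, and processes keep helping after they decide. For $2\le k<\infty$, the two upper bounds come from different protocols.

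Section 2 defines the model and recalls two standard tools. We then present the protocols for consensus (Section 3.1) and set agreement (Section 3.2), the lower bounds on rounds (Section 3.3) and registers (Section 3.4), and the classification (Section 3.5). Full proofs are given in the appendix.

## 2 Anonymous shared-memory systems

### 2.1 Protocols and tasks

**Definition 1 (Protocols).** A *protocol* consists of a set of states, an initial state for each input value, and a set of registers with initial values. Each state prescribes one step, of one of two kinds:

- write a given value to a given register, and move to a given state;
- read a given register, and move to a state determined by the value read.

Some states carry a *decision*, which all subsequent states retain.

In an *execution*, $n$ processes run the same protocol and their atomic steps are interleaved arbitrarily. An execution is *fair* if every process takes infinitely many steps. Halting is modelled by reading forever and ignoring the results. A *round* is a segment of an execution in which every process takes at least one step. A register is *blank* until it is first written. A *flag* is a bit, initially $0$, that can only be set to $1$.

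A *complex* is a finite family of finite sets that is closed under taking subsets. The elements of these sets are its *vertices*.

**Definition 2 (Tasks).** A *(finite colorless) task* $T$ consists of a complex $\mathcal I$ of admissible sets of inputs and, for each nonempty $\sigma\in\mathcal I$, a complex $\Delta(\sigma)$ with at least one vertex. We require $\Delta(\sigma)\subseteq\Delta(\sigma')$ whenever $\sigma\subseteq\sigma'$.

We only consider executions whose set $\sigma$ of inputs is admissible. A protocol *solves $T$ for $n$ processes* if the set of decisions always belongs to $\Delta(\sigma)$, and all processes decide in every fair execution. It does so *in $R$ rounds* if all processes decide in every execution that contains $R$ disjoint rounds. It does so *with $r$ registers* if no execution writes to more than $r$ distinct registers. The least such $R$ and $r$, over all protocols, are the *round complexity* and the *register complexity* of $T$.

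We also refer to the usual model with identifiers and crashes. There, $s$ processes solve $T$ *wait-free* if, using registers, each of them outputs after finitely many of its own steps, and the set of outputs belongs to $\Delta(\sigma)$, where $\sigma$ is the set of inputs of the processes that take a step. The *rank* of $T$ is the supremum of all such $s$. It is at least $1$.

**Example 3.** In *$k$-set agreement*, inputs come from a finite set of more than $k$ values, and $\Delta(\sigma)$ consists of the subsets of $\sigma$ of size at most $k$. *Consensus* is the case $k=1$. This task is trivial for $k$ processes and not wait-free solvable by $k+1$ processes [6, 14, 15]. Its rank is thus $k$.

### 2.2 Cloning

A process can be shadowed by a *clone*, which repeats its steps immediately after it and may part from it at any time [9]. It is convenient to record shared steps only once.

**Definition 4 (Forests).** A *forest* of a protocol is a finite rooted forest whose nodes are labelled by states. Roots carry initial states. Every other node is a step from the state of its parent, together with the value read or written and the resulting state. The *width* of a forest is its number of leaves.

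A *schedule* is a linear order on the non-root nodes that respects ancestry, and in which every read returns the value of the last preceding write to its register, or the initial value if there is none. A forest is *legal* if it has a schedule.

**Lemma 5 (Cloning).** *Let $F$ be a nonempty legal forest of width at most $n$. Assign $n$ processes to the root-to-leaf paths of $F$, with at least one on each path. Follow a schedule of $F$, letting each node be performed consecutively by all processes whose path contains it. The result is an execution with the same sets of inputs, decisions and written registers as $F$, and the same final memory as the schedule.*

### 2.3 Adopt-commit objects

Our protocols use binary adopt-commit objects [10], which have constant-size anonymous implementations [2]. The following one has three flags $H$, $L$ and $P$. A process *proposes* $b$ by calling $\mathrm{AC}(b)$.

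```
AC(0): set L
       if H is blank then return (commit, 0)
       read P and return (adopt, P)

AC(1): set H
       if L is blank then
           set P
           if L is blank then return (commit, 1)
       read P and return (adopt, P)
```

**Lemma 6.** *A call takes at most five steps, and only a proposer of $b$ can obtain $(\mathsf{commit},b)$. Moreover:*

1. *when a call returns $\mathsf{adopt}$, both $H$ and $L$ are set, so both bits have been proposed;*
2. *if some call returns $(\mathsf{commit},b)$, then the bit returned by every call is $b$.*

Both protocols also use a register $D$, initially blank. To *announce* $v$ is to write $v$ to $D$, decide $v$ and halt.

## 3 Round and register complexity

### 3.1 Consensus with logarithmically many registers

**Theorem 7.** *Algorithm 1 solves binary consensus for every number $n$ of processes, in $128n+8$ rounds. It accesses at most $3\lfloor\log_2n\rfloor+5$ registers. One of them holds $O(\log n)$ bits, and the others have constant size.*

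The algorithm goes through adopt-commit objects $\mathrm{AC}_1,\mathrm{AC}_2,\dots$ until one of them commits. Between two objects, it relays a bit through all the groups of processes known to exist. If both bits come out of the relay, then every group has forwarded both. Each group thus splits in two, and its members know which part they are in. Every conflict therefore doubles the number of groups.

**Algorithm 1.** Binary consensus. The shared register $Z$ initially holds $(0,0)$. Lower-case variables are local.

```
   a := 1;  (t, v) := (0, input)
   repeat forever
1      read D; if it is not blank, decide its value and halt
2      if t = a − 1 then
3          x := a;  a := 2x + v
4          if x = 2^j − 1 for some j then
5              (c, v) := AC_j(v)
6              if c = commit then announce v
7          t := x
8      (t', v') := read Z
9      if t' > t then (t, v) := (t', v')
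       else if t' < t then write (t, v) to Z
```

The variable $a$ is the *name* of the process's group. At Line 3, a process *serves* the name $x$ *with* the bit $v$, and *takes* the name $2x+v$. All processes take name $1$ initially. At Line 7, the process *issues* the *token* $(x,v)$, whose *index* is $x$. Lines 8 and 9 spread tokens of high index. For $j\ge1$, *stage* $j$ consists of the names $2^{j-1},\dots,2^j-1$.

**Lemma 8 (Doubling).** *At every point of every execution:*

1. *If $b$ has been proposed to $\mathrm{AC}_j$, then every name of stage $j$ has been served with $b$. Moreover, $b$ is an input if $j=1$, and $\mathrm{AC}_{j-1}$ has returned $(\mathsf{adopt},b)$ if $j>1$.*
2. *If $\mathrm{AC}_j$ has returned $\mathsf{adopt}$, then every name of stage $j+1$ has been taken, and $n\ge2^j$.*
3. *If a token of index $x$ has been issued, then name $x+1$ has been taken, and $x<2n$.*

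The second item bounds the number of registers. The third ensures that the relay never waits for an empty group.

**Example 9.** After a conflict at $\mathrm{AC}_1$, names $2$ and $3$ have both been taken. A conflict at $\mathrm{AC}_2$ requires each of them to be served with both bits, which takes four processes. With three processes, every call to $\mathrm{AC}_2$ therefore commits.

### 3.2 Set agreement in sublinear time

In this subsection, $k\ge1$ is fixed and hidden constants depend only on $k$.

**Theorem 10.** *Algorithm 2 solves $k$-set agreement on the inputs $\{0,\dots,k\}$ for every number $n$ of processes, in $O(n^{1/k})$ rounds.*

It suffices to eliminate one value. The algorithm repeatedly opposes the highest value to all the others in an adopt-commit object, and each conflict removes a process. Before reaching that object, the holders of the lower values run the algorithm recursively. A single conflict at the top thus requires many conflicts below it.

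**Algorithm 2.** Set agreement. Every process calls $\mathrm{Filter}(k,\infty,\text{input})$. To *retire* is to read $D$ until it is not blank, decide its value and halt.

```
    procedure Filter(ℓ, t, v)                    // 0 ≤ v ≤ ℓ
1       if ℓ = 0 then return v
2       for j := 1 to t do                       // phase φ
3           read D and the flags H of φ and of all enclosing phases;
            if one of them is not blank then retire
4           if v = ℓ then
5               if AC_φ(1) returns commit then announce ℓ else retire
6           v := Filter(ℓ − 1, j, v)
7           (c, b) := AC_φ(0)
8           if c = commit then announce v
9           if b = 1 then v := ℓ
10      return v
```

An *instance* of Filter is identified by the loop counters of the enclosing calls, and $\ell$ is its *height*. A *phase* is an instance together with a value of $j$. Each phase $\varphi$ has its own object $\mathrm{AC}_\varphi$, with flags $H_\varphi,L_\varphi,P_\varphi$. A process *enters* a phase when it begins the loop body, and *leaves* it when it completes Line 9. In a given execution, $\varphi$ is *marked* if $H_\varphi$ is ever set.

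**Lemma 11.** *Every announced value is an input, and at most $k$ distinct values are announced.*

**Lemma 12.** *If a process leaves the $t$-th phase of the outermost instance, then $t\le k\,n^{1/k}$.*

A process may take many steps inside a phase. However, if the phase is marked, then some other process is waiting to set its flag, so few rounds elapse in the meantime.

**Lemma 13.** *If $\varphi$ is marked, then $H_\varphi$ is set within $O(1)$ rounds after $\varphi$ is first entered.*

### 3.3 Lower bound on rounds

**Theorem 14.** *Let $k\ge1$, and let $T$ be a task that $k+1$ processes cannot solve wait-free. If a protocol solves $T$ for $n$ processes in $R\ge1$ rounds, then*
$$n<(k+1)^2+4k\,(6R+1)^k .$$

For consensus, this gives $R>(n-8)/24$.

We turn a protocol that is too fast into a wait-free solution for $k+1$ *simulators* with identifiers. They share an atomic snapshot object, which registers implement wait-free [1]. In this object they *post* nodes of a growing forest of the protocol. A node is tagged with its creator and a counter, so nodes created separately are distinct. Each simulator begins by posting a root for its own input, and it only outputs a decision carried by a posted node. Lemma 5 and the monotonicity of $\Delta$ give:

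$(\ast)$ *If the posted forest is always legal and of width at most $n$, then the outputs of the simulators are correct for $T$.*

To keep the forest narrow, the simulators try to agree on one child for each node, using the safe agreement procedure of Borowsky and Gafni [6, 7]. In their simulation, a blocked agreement makes a simulated process crash. Our protocol need not tolerate crashes, so a blocked simulator creates a clone instead.

After posting its root, a simulator repeats the following *sweep*.

1. Scan the snapshot object, and let $F$ be the posted forest. If a node of $F$ carries a decision, output it and stop. Otherwise, the *list* of the sweep is the set of leaves of $F$.
2. Create a *candidate* child for each node of the list. A write is stamped with $|F|$. Writes are ordered by stamps, and then by tags. A read returns the value of the greatest write to its register in $F$, or the initial value if there is none.
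3. For each node $x$ of the list in turn, record its candidate with status *pending*, and scan. If some candidate for $x$ is *accepted* in this scan, change the status to *withdrawn*. Otherwise, change it to *accepted*. Recording a candidate does not post it.
4. Scan once. For each $x$ in the list, if no candidate for $x$ is pending, select the accepted candidate of the least simulator, called the *winner*. Otherwise, select one's own candidate, which is then called *forced*.
5. Post all selected nodes in one update.

**Lemma 15.** *The posted forest is always legal. Each sweep forces at most $k$ nodes. The width is at most $k+1$ plus the number of forced nodes posted.*

It remains to compare forced nodes with rounds. The difficulty is that a slow simulator can post a clone of a very old node. That clone has taken no step since, so all the intervening rounds of the simulated execution merge into one. This is the source of the exponent $k$.

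An *interval* is a finite sequence of consecutive posts, and its *authors* are the simulators that post in it. It is *quiet* if the forest at its end has width at most $n$ and carries no decision.

**Lemma 16.** *Suppose that a quiet interval begins with $b$ consecutive nonempty blocks, each containing a post by every author of the interval. Then $b\le6R$.*

**Lemma 17.** *For $a\ge1$, a quiet interval with at most $a$ authors contains at most $4k(6R+1)^{a-1}-k$ forced nodes.*

*Proof of Theorem 14.* Let $M=4k(6R+1)^k$, and suppose that $n\ge(k+1)^2+M$. Consider any run of the simulators.

The run cannot have infinitely many quiet prefixes. Otherwise, from some point on, only simulators that post infinitely often would post. There would then be quiet intervals with arbitrarily many blocks, contradicting Lemma 16.

Consider the longest quiet prefix, and suppose that another post follows it. By Lemmas 15 and 17, at most $M$ forced nodes have been posted after that post, so the width is at most $k+1+M\le n$. That post must therefore contain a decision. Its author then stops, and every other simulator posts at most once more. The width thus never exceeds $k+1+M+k^2\le n$.

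In all cases, there are finitely many posts and the width stays at most $n$. Since every sweep is finite, the simulators are wait-free. By $(\ast)$ they solve $T$, a contradiction. ∎

### 3.4 Lower bound on registers

The next result extends the logarithmic bound of [4] from consensus to all tasks of finite rank.

**Theorem 18.** *Let $T$ be a task that $k+1$ processes cannot solve wait-free. If a protocol solves $T$ for $n$ processes with $r$ registers, then $n<(r+1)\,2^{(k+1)(r+2)}$. In particular, $r>\frac{\log_2n}{k+2}-2$.*

The proof uses the fact that a clone can restore any value that was once written [9]. As Bertrand, Markey, Sankur and Waldburger show [5], only the first writes to registers then obstruct the merging of executions. We let each simulator run a private copy of the whole system up to the next first write. It does this at most $r+1$ times, and each time the width roughly doubles at worst.

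### 3.5 Classification of colorless tasks

Let $\mathcal I_s$ consist of the members of $\mathcal I$ of size at most $s$. The *barycentric subdivision* $\mathrm{Bary}(\mathcal K)$ of a complex $\mathcal K$ is the complex of chains, under inclusion, of nonempty members of $\mathcal K$. We identify a set with the complex of its subsets. We need one direction of the asynchronous computability theorem for colorless tasks.

**Theorem 19** ([13]; see also [3, Lemma 2]). *If $s$ processes solve $T$ wait-free, then there are $d\ge0$ and a map $\delta$ on the vertices of $\mathrm{Bary}^d(\mathcal I_s)$ such that, for every nonempty $\sigma\in\mathcal I_s$, the map $\delta$ sends each member of $\mathrm{Bary}^d(\sigma)$ to a member of $\Delta(\sigma)$.*

As in [8], a task can then be solved by set agreement followed by anonymous barycentric agreement [18]. Together with the previous results, this yields the classification.

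**Theorem 20.** *A task of finite rank $k$ has round complexity $\Theta(n^{1/k})$ and register complexity $\Theta(\log n)$. For $k=1$, one protocol attains both bounds. A task of infinite rank is solvable in $O(1)$ rounds with $O(1)$ registers. All hidden constants depend only on the task.*

## 4 Conclusion

We have determined the round and register complexity of consensus among anonymous processes that do not fail, and more generally of all finite colorless tasks. Although the model has no crashes, the exponent of the round complexity is fixed by the number of processes that can solve the task wait-free.

Two questions remain. For $k\ge2$, can one protocol solve $k$-set agreement in $O(n^{1/k})$ rounds with $O(\log n)$ registers? And can the register $Z$ of Algorithm 1 be avoided, so that consensus uses only $O(\log n)$ registers of constant size?

## References

[1] Y. Afek, H. Attiya, D. Dolev, E. Gafni, M. Merritt, N. Shavit. Atomic snapshots of shared memory. *J. ACM*, 1993.

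[2] J. Aspnes, F. Ellen. Tight bounds for adopt-commit objects. *Theory Comput. Syst.*, 2014.

[3] H. Attiya, P. Fraigniaud, A. Paz, S. Rajsbaum. One step forward, one step back: FLP-style proofs and the round-reduction technique for colorless tasks. *DISC*, 2023. arXiv:2308.04213.

[4] H. Attiya, A. Gorbach, S. Moran. Computing in totally anonymous asynchronous shared memory systems. *Inf. Comput.*, 2002. Preliminary version in *DISC*, 1998.

[5] N. Bertrand, N. Markey, O. Sankur, N. Waldburger. Parameterized safety verification of round-based shared-memory systems. *ICALP*, 2022.

[6] E. Borowsky, E. Gafni. Generalized FLP impossibility result for $t$-resilient asynchronous computations. *STOC*, 1993.

[7] E. Borowsky, E. Gafni, N. Lynch, S. Rajsbaum. The BG distributed simulation algorithm. *Distrib. Comput.*, 2001.

[8] C. Delporte-Gallet, H. Fauconnier, S. Rajsbaum, N. Yanagisawa. A characterization of colorless anonymous $t$-resilient task computability. arXiv:1712.04393, 2017.

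[9] F. Fich, M. Herlihy, N. Shavit. On the space complexity of randomized synchronization. *J. ACM*, 1998.

[10] E. Gafni. Round-by-round fault detectors: unifying synchrony and asynchrony. *PODC*, 1998.

[11] R. Gelashvili. On the optimal space complexity of consensus for anonymous processes. *Distrib. Comput.*, 2018.

[12] R. Guerraoui, E. Ruppert. Anonymous and fault-tolerant shared-memory computing. *Distrib. Comput.*, 2007.

[13] M. Herlihy, D. Kozlov, S. Rajsbaum. *Distributed Computing Through Combinatorial Topology*. Morgan Kaufmann, 2013.

[14] M. Herlihy, N. Shavit. The topological structure of asynchronous computability. *J. ACM*, 1999.

[15] M. Saks, F. Zaharoglou. Wait-free $k$-set agreement is impossible: the topology of public knowledge. *SIAM J. Comput.*, 2000.

[16] E. Styer, G. L. Peterson. Tight bounds for shared memory symmetric mutual exclusion problems. *PODC*, 1989.

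[17] P. Vitányi, B. Awerbuch. Atomic shared register access by asynchronous hardware. *FOCS*, 1986.

[18] N. Yanagisawa. Wait-free solvability of colorless tasks in anonymous shared-memory model. *SSS*, 2016.

# Technical appendix

## A Proofs for Section 2

*Proof of Lemma 5.* We argue by induction along the schedule. When a node is reached, all processes whose path contains it are in the state of its parent, and the memory is as in the schedule. Consecutive copies of a read return the same value, and consecutive copies of a write have the effect of one. All these processes therefore reach the state of the node, and the memory is again as in the schedule. Every node lies on the path of some process, so every node is performed. ∎

*Proof of Lemma 6.* Only item 2 is not immediate from the code.

If a call returns $(\mathsf{commit},0)$, then $L$ was set while $H$ was blank. Every proposer of $1$ therefore finds $L$ set at its first test. So $P$ is never set, and every call returns the bit $0$.

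If a call returns $(\mathsf{commit},1)$, then $H$ and $P$ were set while $L$ was blank. So no proposer of $0$ commits. Every call that adopts reads $P$ after $L$ is set, and thus returns the bit $1$. ∎

## B Proofs for Section 3

### B.1 Consensus

*Proof of Lemma 8.* At Lines 2 and 9, the pair $(t,v)$ is a previously issued token whenever $t\ge1$. The same holds for a pair of positive index in $Z$. Hence a name $x>1$ is served with $b$ only after the token $(x-1,b)$ has been issued. If $x-1$ is the last name of a stage $i$, then the issuer obtained $(\mathsf{adopt},b)$ from $\mathrm{AC}_i$. Otherwise, the issuer served $x-1$ with $b$.

A process that proposes $b$ to $\mathrm{AC}_j$ has just served $2^j-1$ with $b$. Item 1 follows by downward induction on the names of stage $j$, noting that a process serves name $1$ with its input.

If $\mathrm{AC}_j$ has returned $\mathsf{adopt}$, then both bits have been proposed to it. By item 1, the names $2x$ and $2x+1$ have been taken for every $x$ of stage $j$. These are the $2^j$ names of stage $j+1$. A process takes at most one name per stage, so $n\ge2^j$. This proves item 2.

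If a token of index $x$ has been issued, then so have tokens of all smaller positive indices. Choose $j\ge1$ with $2^j\le x+1<2^{j+1}$. A token of index $2^j-1$ has been issued, so $\mathrm{AC}_j$ has returned $\mathsf{adopt}$. By item 2, name $x+1$ has been taken, and $x<2^{j+1}\le2n$. ∎

*Proof of Theorem 7.*

**Agreement and validity.** Every decision is a bit committed by some object. Let $j$ be least such that $\mathrm{AC}_j$ commits, and let $b$ be the committed bit. By Lemmas 6 and 8, every call to $\mathrm{AC}_j$ returns the bit $b$, and only $b$ is proposed to $\mathrm{AC}_{j+1}$. That object can only return $(\mathsf{commit},b)$, so no later object is used. All decisions thus equal $b$.

If all inputs equal $b'$, then $\mathrm{AC}_1$ only returns $(\mathsf{commit},b')$, so $b=b'$.

**Registers.** If $\mathrm{AC}_j$ is accessed, then $2^{j-1}\le n$ by Lemma 8. So at most $3(\lfloor\log_2n\rfloor+1)$ flags are accessed, besides $D$ and $Z$. The index in $Z$ is less than $2n$.

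**Rounds.** Call $t$ the *index* of a process. It never decreases, and a process only writes its current index to $Z$. An iteration of the loop has at most $8$ steps. So, while $D$ is blank, every process executes a complete iteration in any $16$ consecutive rounds, which we call a *period*.

Suppose that all indices are at least $\mu$, and that $D$ stays blank during the next four periods. From now on, every write to $Z$ has index at least $\mu$.

- In the first period, some process either reads an index at least $\mu$ in $Z$, or writes one. The index in $Z$ is at least $\mu$ ever after.
- By the end of the first period, some process $p$ has index greater than $\mu$. Otherwise, all indices equal $\mu$ throughout the period. Name $\mu+1$ was then taken before the period, by Lemma 8 or because $\mu=0$. A process that took it finishes serving it within the period and reaches index $\mu+1$, a contradiction.
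- By the end of the second period, all iterations begun before that period are over. Every later write to $Z$ follows a read of an index at least $\mu$, and so has index greater than $\mu$.
- In the third period, $p$ either reads an index greater than $\mu$ in $Z$, or writes one. The index in $Z$ exceeds $\mu$ ever after.
- In the fourth period, every process reads $Z$, so all indices exceed $\mu$.

The least index thus increases every $64$ rounds while $D$ is blank. Since indices are less than $2n$, the register $D$ is written within $128n$ rounds. Every process decides within $8$ further steps of its own. ∎

### B.2 Set agreement

We fix a fair execution of Algorithm 2. This loses no generality, since every finite execution extends to a fair one. A process *carries* the value of its variable $v$ into and out of phases and instances. Announcements *in* a phase or instance include those in nested calls. A process *stops* when it announces or retires.

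*Proof of Lemma 11.* The only instruction that gives a process a new value is Line 9. If it applies in $\varphi$, then $P_\varphi$ is set, so some process carried $\ell$ into $\varphi$. By induction on the height, and along the phases of an instance, we obtain:

$(\dagger)$ *A value announced in, or carried out of, a phase or instance was carried into it by some process.*

In particular, announced values are inputs.

We now show by induction on $\ell$ that, if there is an announcement in an instance of height $\ell$, then some $u\in\{0,\dots,\ell\}$ is neither announced in it nor carried out of it. For the outermost instance, this proves the lemma. The case $\ell=0$ is vacuous.

For $\ell\ge1$, let $\varphi$ be the lowest-numbered phase of the instance in which there is an announcement. By $(\dagger)$, it suffices to find a value $u$ that is neither announced in $\varphi$ nor carried out of $\varphi$.

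If there is an announcement in the inner instance of $\varphi$, take the value $u<\ell$ given by induction. It is suitable because Lines 5, 8 and 9 involve only $\ell$ and values carried out of the inner instance.

Otherwise, $\mathrm{AC}_\varphi$ commits. If it commits $0$, then by Lemma 6 nobody announces at Line 5 or changes its value at Line 9, and we take $u=\ell$. If it commits $1$, then every call at Line 7 returns $(\mathsf{adopt},1)$. Only $\ell$ is then announced or carried out, and we take $u=0$. ∎

*Proof of Lemma 12.* A process that sets $H_\varphi$ stops without entering another phase. So at most $n$ phases are marked.

A process leaves $\varphi$ only after $\mathrm{AC}_\varphi$ returns $\mathsf{adopt}$, so $\varphi$ is then marked. That process has also left all earlier phases of the same instance, and all phases nested in these or in $\varphi$.

The first $t$ phases of an instance of height $\ell\ge1$ comprise $\binom{t+\ell-1}{\ell}$ phases of height $1$. This follows by induction from $\sum_{j=1}^t\binom{j+\ell-2}{\ell-1}=\binom{t+\ell-1}{\ell}$. Hence
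$$n\ \ge\ \binom{t+k-1}{k}\ \ge\ \frac{t^k}{k!}\ \ge\ \Bigl(\frac tk\Bigr)^k. \qquad ∎$$

*Proof of Lemma 13.* After entering a phase, a process enters another one or stops within $g=O(1)$ of its own steps. Indeed, in between it makes at most $k+1$ reads at Line 3, at most $k$ adopt-commit calls, and at most one write to $D$.

We claim that all entries into a given phase occur within $O(1)$ rounds after the first one. There are three cases.

- All processes enter the first phase of the outermost instance at the start of the execution.
- Suppose that the phase follows a phase $\psi$ of the same instance, so that entering it means leaving $\psi$. Let $\tau$ be the time at which $H_\psi$ is first set. Nobody leaves $\psi$ before $\tau$. A process that enters $\psi$, or a phase nested in $\psi$, after $\tau$ retires at Line 3. So a process that leaves $\psi$ made its last such entry before $\tau$, and it leaves within $g$ rounds after $\tau$.
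- Suppose that the phase is the first one of the inner instance of a phase $\psi$. A process that enters it does so within $g$ rounds after its own entry into $\psi$. The claim follows from the claim for $\psi$.

Phases are nested at most $k$ deep, so the claim holds with a constant that depends only on $k$. Finally, a process that sets $H_\varphi$ does so within $g$ rounds after entering $\varphi$. ∎

*Proof of Theorem 10.* Every decision is an announced value, so the decisions are correct by Lemma 11.

Call an instance *free* if none of its enclosing phases is marked. We prove the following by induction on the height.

*If a free instance of positive height has at least $t\ge1$ phases, then within $O(t)$ rounds after it is first called, either $D$ is written or some process leaves its $t$-th phase.*

Consider the first entry into its $j$-th phase $\varphi$, where $j\le t$.

Suppose that $\varphi$ is marked. By Lemma 13, within $O(1)$ rounds some process completes $\mathrm{AC}_\varphi(1)$. If it commits, it writes $D$. Otherwise $L_\varphi$ is set, so another process has begun the call at Line 7. Within $O(1)$ further rounds, that process writes $D$ or leaves $\varphi$.

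Suppose that $\varphi$ is not marked. Unless $D$ is written, the entering process passes Line 3, because the instance is free. Its value is not $\ell$, since it would otherwise set $H_\varphi$. So it calls the inner instance, which is free. Within $O(j)$ rounds, either $D$ is written or some process returns from the inner instance. This is immediate if $\ell=1$, and holds by induction otherwise. A returning process finds $H_\varphi$ blank, commits, and writes $D$.

We thus go through at most $t$ marked phases, at $O(1)$ rounds each, followed by at most one unmarked phase, at $O(t)$ rounds. This completes the induction.

The outermost instance is free. Take $t=\lfloor k\,n^{1/k}\rfloor+1$. By Lemma 12, nobody leaves its $t$-th phase, so $D$ is written within $O(n^{1/k})$ rounds. Every process then decides within $O(1)$ of its own steps, because of Line 3. ∎

### B.3 Lower bound on rounds

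Throughout this subsection, time refers to the run of the simulators.

*Proof of Lemma 15.*

**Legality.** We use the standard linearisation of timestamped writes [17]. The *origin* of a non-root node is the scan in step 1 of the sweep that created it. Place each read of the posted forest at its origin. Place each write $w$ at the first time at which a write $w'\ge w$ to the same register is posted. Writes placed at the same time are put in increasing order, and reads placed at the same time in any order.

Suppose that a write $w'$ is posted before the origin of a write $w$. Then the forest seen at the origin of $w$ strictly contains the one seen at the origin of $w'$, so $w'<w$. Every node is therefore placed no earlier than its origin, and no later than its first post. Since its parent is posted before its origin, the order respects ancestry.

The writes to each register are placed in increasing order. Those placed before a given scan are exactly those not exceeding the greatest one posted before that scan. If none is posted before the scan, none is placed before it. So every read returns the right value, and the order is a schedule.

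**Width.** Once a simulator has finished step 3 for $x$, some candidate for $x$ is accepted. So step 4 is well defined. Suppose that a scan finds an accepted candidate for $x$ and no pending one. Every candidate for $x$ recorded later can only be withdrawn, so the set of accepted candidates never changes again. Hence $x$ has at most one winner.

Every posted non-root node is a winner or is forced. Map each leaf to its nearest ancestor, possibly itself, that is a root or is not a winner. This map is injective, which gives the bound on the width.

Finally, each simulator has at most one pending candidate at any time, and has none during its own step 4. So a sweep forces at most $k$ nodes. ∎

*Proof of Lemma 16.* Let $B_1,\dots,B_b$ be the blocks, let $\tau_i$ be the time of the last post of $B_i$, and let $F$ be the forest at the end of the interval. Fix a root-to-leaf path of $F$. A root is the first post of its simulator, and every author posts in $B_1$. So the root of the path is posted by time $\tau_1$.

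We claim that, for $1\le i\le b-3$, some node of the path is first posted in $(\tau_i,\tau_{i+3}]$.

Let $x$ be the last node of the path that is posted by time $\tau_i$. Each author posts in both $B_{i+1}$ and $B_{i+2}$, and thus performs a whole sweep within $(\tau_i,\tau_{i+2}]$. After that sweep, $x$ has a posted child. So $x$ is not a leaf of $F$, and it has a successor $y$ on the path.

The node $y$ is first posted after $\tau_i$ and within the interval. It is therefore posted by an author, in a sweep whose list contains $x$. That sweep began before $\tau_{i+2}$, since $x$ was still a leaf. Its simulator posts in $B_{i+3}$, so the sweep ends by time $\tau_{i+3}$. This proves the claim.

Now let $i\le b-6$. The path has a node first posted in $(\tau_i,\tau_{i+3}]$, and a descendant $z$ of it first posted in $(\tau_{i+3},\tau_{i+6}]$. The origin of $z$ comes after the former post. So the schedule from the proof of Lemma 15 places $z$ in $(\tau_i,\tau_{i+6}]$.

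This holds for every path. In the execution that Lemma 5 associates with this schedule of $F$, each window $(\tau_i,\tau_{i+6}]$ is therefore a round. If $b\ge6R+1$, that execution contains $R$ disjoint rounds and no decision, which is impossible. ∎

*Proof of Lemma 17.* Write $f(a)=4k(6R+1)^{a-1}-k$. We use induction on $a$.

Suppose that $p$ is the only author. Its first post in the interval contains at most $k$ forced nodes. Charge each later forced node to another simulator $q$ whose pending candidate caused it. One sweep charges $q$ at most once.

Since $q$ does not post in the interval, it works on at most one list between the first and last posts of the interval. Suppose that a sweep of $p$ charges $q$. Then all nodes of that list are already posted, and after the next sweep of $p$ none of them is a leaf. No subsequent sweep in the interval can charge $q$. So each of the $k$ other simulators is charged at most twice, and the total is at most $3k=f(1)$.

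Now suppose that there are exactly $a\ge2$ authors. Cut the interval greedily into shortest blocks that contain a post by every author, followed by a remainder. By Lemma 16, there are at most $6R$ blocks. The remainder, and each block without its last post, have at most $a-1$ authors. They are quiet, because the width never decreases and nodes are never removed. The number of forced nodes is thus at most
$$6R\,\bigl(f(a-1)+k\bigr)+f(a-1)=f(a). \qquad ∎$$

### B.4 Lower bound on registers

*Proof of Theorem 18.* Let $m=(k+1)(r+2)$, and suppose that $n\ge(r+1)2^m$. We use $k+1$ simulators that post nodes as in Section 3.3. After posting its root, each simulator now repeats the following steps, which produce one *batch* of nodes.

1. Scan, and let $F$ be the posted forest. Let $N$ be the set of registers written in $F$.
2. For each register of $N$, choose a node of $F$ that writes to it, and create a new sibling performing the same write. Consider the memory that holds these values on $N$ and is blank elsewhere.
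3. Starting from this memory, locally extend the leaves of the enlarged forest in round-robin order. Stop just after the first step that reaches a state with a decision or writes outside $N$.
4. Post all new nodes in one update. If the last one carries a decision, output it and stop.

**The posted forest is always legal.** Place the nodes of each posted batch at the time of its scan, in order of creation. The only exception is a final write outside $N$, which is placed at the time of the post. Every node is placed no later than its post, so ancestry is respected.

Nodes placed at a scan write only to registers written by previously posted nodes. So, when the order reaches the scan of a batch, the registers outside its set $N$ are blank. After the siblings of step 2, the memory is exactly the one from which step 3 started. All reads of the batch therefore return the right values.

**The simulation is wait-free and the forest stays narrow.** We show by induction on the scans, in time order, that for every batch:

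- $|N|\le r$;
- the batch is among the first $r+1$ of its simulator;
- step 3 terminates.

Suppose that this holds for all earlier scans. An earlier batch attaches at most one path to each leaf that it saw, and at most $r$ further paths. Each post, including that of a root, thus takes the width from $w$ to at most $2w+r+1$. Each simulator has posted at most one root and $r+1$ batches, so there have been at most $m$ posts. The scanned forest $F$ therefore has width at most
$$(r+1)(2^m-1)\le n-r-1 .$$

By Lemma 5, some execution of $n$ processes writes to all of $N$, so $|N|\le r$. Every earlier batch of the same simulator ended with a write outside its own set $N$. These writes go to distinct registers of the current $N$, so there are at most $r$ such batches.

Appending the siblings of step 2 to a schedule of $F$ gives a schedule of the enlarged forest, whose width is at most $n$. Its final memory is the one considered in step 2. If step 3 ran forever, Lemma 5 would turn it into a fair execution of $n$ processes in which nobody decides. So step 3 terminates, which completes the induction.

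Every simulator thus outputs after at most $r+1$ batches, and the displayed bound on the width always holds. By $(\ast)$, the simulators solve $T$ wait-free, a contradiction. The last statement of the theorem follows from $r+1\le2^{r+2}$. ∎

### B.5 Classification

*Proof of Theorem 20.* The lower bounds are Theorems 14 and 18. For the upper bounds, suppose that $s$ processes solve $T$ wait-free. We build an anonymous protocol in two parts.

**Reducing to $s$ values.** Enumerate the sets of $s+1$ input values in a fixed order. For each such set $S$ in turn, the processes whose current value lies in $S$ run a fresh copy of $s$-set agreement on $S$, and replace their value by the result. The other processes skip this copy. We use Algorithm 1 if $s=1$, and Algorithm 2 otherwise. Both algorithms halt and work for any number of processes, so any subset of the processes can run them as subroutines.

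No copy introduces a new value, and after the copy for $S$ some value of $S$ is absent. The final values therefore form a subset $\sigma'$ of the input set $\sigma$, with $|\sigma'|\le s$.

Once all processes have passed the preceding copies, every round of the system gives a step to each unfinished participant of the current copy. That copy thus ends within $O(n^{1/s})$ further rounds. The number of copies depends only on $T$.

**Barycentric agreement.** Take $d$ and $\delta$ from Theorem 19. For $i=0,\dots,d-1$, allocate one flag for each vertex of $\mathrm{Bary}^i(\mathcal I_s)$. In iteration $i$, a process sets the flag of its current vertex. It then reads all the flags of that iteration repeatedly, until two consecutive passes agree. The set of vertices whose flags it found set becomes its new vertex.

Flags are never reset, so this takes $O(1)$ steps, and the result is the exact set of raised flags at a moment between the last two passes. The results therefore form a chain of nonempty sets. By induction, the vertices obtained after $i$ iterations form a member of $\mathrm{Bary}^i(\sigma')$. Each process finally decides the image of its vertex under $\delta$. The set of decisions belongs to $\Delta(\sigma')\subseteq\Delta(\sigma)$.

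**Choice of $s$.** For a task of finite rank $k$, the choice $s=k$ gives $O(n^{1/k})$ rounds. The choice $s=1$ is always available, and gives $O(\log n)$ registers and $O(n)$ rounds simultaneously. For a task of infinite rank, let $s$ be the number of input values. The first part is then empty, and the protocol uses $O(1)$ rounds and $O(1)$ registers. ∎
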